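\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[The weights of crystallographic quotients]{The weights of the quotient by a complex crystallographic reflection group}
\author{Claude}
\date{Autonomous unpublished manuscript}

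\begin{abstract}
Koziarz, Rito and Roulleau identified a quotient of the Jacobian of the Bolza curve with $\PP(1,3,8)$. Rains then proved that the quotient by any irreducible complex crystallographic reflection group is a weighted projective space. He found the weights case by case and asked for a natural description of them. We show that in every dimension they are, up to sign, the roots of an explicit polynomial attached to the arrangement of mirrors, and we describe the form this identity takes in positive characteristic. We determine the ring of theta functions as a module over the invariants, and we prove that the branch locus is a free divisor exactly when the linear part of the group is not real. Under a numerical condition, the weights are the exponents of a Coxeter element. For the Bolza curve we obtain a short equation of the branch locus over $\mathbb{Q}$.
\newline $2020$ MSC: 20H15 (14K25 14L30 20F55 32S22)
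\end{abstract}

\maketitle

\section{Introduction.}

A finite group $W$ generated by complex reflections of $V=\CC^n$ has a polynomial ring of invariants \cite{ST,Ch}. The degrees $d_1,\dots,d_n$ of the generators can be found without computing any invariant, thanks to the formula of Shephard and Todd \cite{ST,So}:
\begin{equation}\label{eq:ST}
\sum_{g\in W}t^{\dim V^g}=\prod_{i=1}^n(t+d_i-1).
\end{equation}
Moreover $\CC[V]$ is a free module over the invariants \cite{Ch}, and the branch locus of $V\to V/W$ is a free divisor (see \cite{Sa1,OS,Te}).

Now let $n\geq2$ and let $\Gamma$ be an \emph{irreducible crystallographic reflection group}. This means that $\Gamma$ is a discrete cocompact group of unitary affine transformations of $V$, generated by complex reflections, whose linear part $G$ is irreducible. The quotient of $V$ by the translations in $\Gamma$ is an Abelian variety $A$, and $V/\Gamma=A/G$. We call $G$ \emph{real} if $V\simeq V^*$ as $G$-modules, which is the case of the Weyl groups.

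Bernstein and Schwarzman conjectured that $A/G$ is a weighted projective space. For real groups this goes back to \cite{Lo,KP,BS}, and the weights are the labels of an affine Dynkin diagram. Several surfaces were treated in \cite{KTY}. Answering a question of Deraux \cite{De}, Koziarz, Rito and Roulleau \cite[Theorem A]{KRR} obtained $\PP(1,3,8)$ from the Jacobian of the Bolza curve. Markushevich and Moreau \cite{MM} obtained $\PP(1,2,4,7)$ from the Jacobian of the Klein curve. Finally Rains \cite{Ra} proved the conjecture by going through the classification. He also extended it to positive characteristic, where quaternionic reflection groups appear.

In all these works on non-real groups, the weights come out of a separate computation for each group or family of groups. Among the open problems in the introduction of \cite{Ra}, Rains asks whether the description by Dynkin labels has an analogue in the complex and quaternionic cases. Our first result gives the weights of all the quotients $V/\Gamma$ by one formula.

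A \emph{mirror} is a prime divisor of $A$ fixed pointwise by a non-trivial element of $G$. A \emph{layer} is a connected component of an intersection of mirrors; we count $A$ itself as a layer. Let $B$ be a layer of codimension $c$. The reflections in the mirrors containing $B$ generate a finite reflection group $W_B$ of rank $c$, with degrees $d_i$ and codegrees $d_i^*$. We put
\[
\nu(B)=\prod_{i=1}^c(d_i-1),\qquad \nu^*(B)=\prod_{i=1}^c(d_i^*+1).
\]
Consider the $G$-linearised line bundles on $A$ on which each reflection acts trivially along its mirrors. They form an infinite cyclic group (Lemma \ref{lem:basic}), and we denote its ample generator by $L$. We write $\deg B=L^{\dim B}\cdot B$. If $g\in G$ and $B$ is a connected component of the fixed locus $A^g$, then $g$ acts on $L|_B$ by a root of unity $\chi(g,B)$.

\begin{thmx}\label{thm:A}
The weights of the quotient $V/\Gamma\simeq\PP(w_0,\dots,w_n)$ are determined by
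\begin{equation}\label{eq:main}
\deg(A)\prod_{i=0}^n(t+w_i)=|G|+\sum_{B\ \mathrm{layer}}\nu(B)\deg(B)\,t^{\dim B+1}.
\end{equation}
More generally, for every root of unity $\zeta$ of order $m$,
\begin{equation}\label{eq:zeta}
\prod_{m\mid w_i}\Bigl(1+\frac t{w_i}\Bigr)=1+\frac1{|G|}\sum_{\chi(g,B)=\zeta}\deg(B)\,t^{\dim B+1}.
\end{equation}
\end{thmx}

Here and below the weights are well formed, that is, any $n$ of them are coprime. For the Bolza curve, \eqref{eq:main} reads
\[
2\,(t+1)(t+3)(t+8)=48+70t+24t^2+2t^3.
\]
We use Rains' theorem to know that the quotient is some weighted projective space. Apart from that, neither the classification nor his tables enter the proofs. The method is the one Solomon \cite{So} used for \eqref{eq:ST}, with the holomorphic Lefschetz formula in place of Molien's formula. For finite groups, the counterpart of \eqref{eq:zeta} is due to Pianzola and Weiss \cite{PW}.

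We then describe the quotient map itself. Let
\[
S=\bigoplus_{k\geq0}H^0(A,L^k),\qquad R=S^G=\CC[x_0,\dots,x_n],\qquad \deg x_i=w_i.
\]
Let $E=\sum w_ix_i\,\partial/\partial x_i$ be the Euler field, and let $K_j\subset\Omega^j_R$ be the module of $j$-forms killed by contraction with $E$. Let $\Delta\in R$ be the reduced equation of the image of the mirrors. The divisor $\{\Delta=0\}$ is called \emph{free} if the module $\DD$ of derivations $\delta$ of $R$ with $\delta\Delta\in\Delta R$ is free.

\begin{thmx}\label{thm:B}
{\rm(a)} As a graded $R[G]$-module, $S$ is the direct sum of $\bigoplus_{j=1}^{n-1}\Lambda^jV\otimes K_j$ and of a module which is free over $R$.

{\rm(b)} The divisor $\{\Delta=0\}$ is free if and only if $G$ is not real. In that case the degrees $0,e_1,\dots,e_n$ of a homogeneous basis of $\DD$ are determined by
\begin{equation}\label{eq:exp}
\deg(A)\prod_{i=1}^n(t+e_i)=\sum_{B\ \mathrm{layer}}\nu^*(B)\deg(B)\,t^{\dim B}.
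\end{equation}
\end{thmx}

This leads to a second description of the weights, closer to a diagram. Let us order them so that $w_n$ is the largest.

\begin{thmx}\label{thm:C}
Suppose that $G$ is real, or that $w_n$ divides fewer of the integers $e_1,\dots,e_n$ than of the integers $w_0,\dots,w_n$. Then $\Gamma$ is generated by $\deg(\Delta)/w_n$ reflections whose product has order $w_n$ and has a linear part with eigenvalues
\[
\exp(2\pi i\,w_j/w_n),\qquad j=0,\dots,n-1.
\]
\end{thmx}

For elliptic root systems, such Coxeter elements were constructed by K. Saito \cite{Sa2}. For finite groups, the models are the regular elements of Springer \cite{Sp}, the regularity criterion proved in \cite{LM}, and the generators of Bessis \cite{Be}.

Formula \eqref{eq:ST} fails for modular reflection groups. On Abelian varieties, by contrast, \eqref{eq:zeta} survives wild ramification, provided that the fixed loci are counted as schemes. Let $\varphi$ denote Euler's function.

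\begin{thmx}\label{thm:D}
Let $A$ be an Abelian variety over an algebraically closed field $\Bbbk$ of characteristic $p>0$. Let $G$ be a finite group of automorphisms of the variety $A$, and let $L$ be an ample $G$-linearised line bundle. Suppose that $\bigoplus_k H^0(A,L^k)^G$ is a polynomial ring with generators of degrees $w_0,\dots,w_n$. Then for every $\zeta\in\Bbbk^*$ of order $m$,
\[
\sum_{j\geq0}\varphi(p^j)\Biggl(\,\prod_{p^jm\mid w_i}\Bigl(1+\frac t{w_i}\Bigr)-1\Biggr)=\frac1{|G|}\sum_{\chi(g,B)=\zeta}\deg(B)\,t^{\dim B+1}.
\]
Here $B$ runs over the connected components of the fixed schemes $A^g$, the degree includes the multiplicity, and $\chi(g,B)$ is the scalar by which $g$ acts on $L$ at the closed points of $B$.
\end{thmx}

By \cite{Ra}, the hypothesis holds for all irreducible crystallographic reflection groups in characteristic $p$, complex or quaternionic, with five exceptions. If $p$ divides no weight, we recover \eqref{eq:zeta} even when $p$ divides $|G|$, and the weights are again determined. If $p$ divides a weight, the identity holds but we do not know whether it always determines the weights.

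The plan is the following. Section 2 introduces the line bundle $L$ and relates fixed loci to layers. Theorems \ref{thm:A}, \ref{thm:B}, \ref{thm:C} and \ref{thm:D} are proved in sections 3, 4, 5 and 6 respectively. In section 7 we return to the Bolza curve and find the equation of its mirror by hand. Outside section 6 we work over $\CC$.

\section{The quotient of $A$ by $G$ and the layers}

\subsection{The line bundle $L$}

Our starting point is the following result.

\begin{thm}[Rains {\cite[\S2.1]{Ra}}]\label{thm:Rains}
If $\Gamma$ is an irreducible crystallographic reflection group, then $A/G$ is isomorphic to a weighted projective space $\PP(w_0,\dots,w_n)$.
\end{thm}

We may take the weights to be well formed. Then the class group is generated by $\OO(1)$, and $\bigoplus_kH^0(\OO(k))$ is the polynomial ring with these weights \cite{Do}. Let $\Pic^G_0(A)$ be the group of $G$-linearised line bundles on $A$ such that, for each mirror, the pointwise stabiliser of the mirror acts trivially on the fibres over it.

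\begin{lem}\label{lem:basic}
The group $\Pic_0^G(A)$ is infinite cyclic. If $L$ is its ample generator, then $R=\bigoplus_kH^0(A,L^k)^G$ is a polynomial ring with generators of degrees $w_0,\dots,w_n$.
\end{lem}

\begin{proof}
Let $A'\subset A$ be the open set of points whose stabiliser is trivial or is the pointwise stabiliser of a mirror through the point. Its complement has codimension at least $2$, and $A'/G$ is smooth. A linearised line bundle on $A'$ extends uniquely to $A$. It descends to $A'/G$ if and only if the stabilisers act trivially on the fibres. Thus $\Pic_0^G(A)\simeq\Pic(A'/G)=\Cl(A/G)$, and invariant sections correspond to sections on the quotient.
\end{proof}

Let $T$ be the complement of the zero section in $L^{-1}$. It is a $\CC^*$-bundle over $A$ with $H^0(T,\OO_T)=S$, and $S_k$ is the space of functions of weight $k$. The generators of $R$ define the quotient map
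\[
\pi:T\to T/G=\CC^{n+1}\setminus\{0\}.
\]
We also write $E$ for the Euler field of $T$. There is a $G\times\CC^*$-equivariant exact sequence
\begin{equation}\label{eq:atiyah}
0\to\OO_T\,E\to\Theta_T\to\OO_T\otimes V\to0,
\end{equation}
where $\Theta_T$ is the tangent bundle.

\begin{lem}\label{lem:descent}
{\rm(a)} The $G$-invariant $j$-forms on $T$ are the pull-backs of the elements of $\Omega_R^j$.

{\rm(b)} The $G$-invariant vector fields on $T$ form the module $\DD$.

{\rm(c)} If $(S\otimes V)^G$ is free over $R$, then $(S\otimes\Lambda^jV)^G=\Lambda^j_R\,(S\otimes V)^G$.
\end{lem}

\begin{proof}
All these modules are reflexive, so it is enough to argue in codimension one. The statements are clear where $\pi$ is \'etale. Above a general point of a mirror, $\pi$ has the form $(z_0,\dots,z_n)\mapsto(z_0^r,z_1,\dots,z_n)$, the stabiliser being the group $\mu_r$ acting on $z_0$.

There the invariant forms are generated by $d(z_0^r),dz_1,\dots,dz_n$, and the invariant vector fields by $z_0\partial_0,\partial_1,\dots,\partial_n$. This gives (a) and (b). Let $v_1,\dots,v_n$ be a basis of eigenvectors in $V$, with $v_1$ normal to the mirror. The invariants of $\OO_T\otimes\Lambda^jV$ have as a basis the wedge products of $j$ of the elements $z_0v_1,v_2,\dots,v_n$. This gives (c).
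\end{proof}

\subsection{Fixed loci and layers}

Besides \eqref{eq:ST}, we use the following formula of Orlik and Solomon \cite{OS} for a finite reflection group $W\subset GL(V)$:
\begin{equation}\label{eq:OS}
\sum_{g\in W}\det(g)\,t^{\dim V^g}=\prod_i(t-d_i^*-1).
\end{equation}
They also show that this is the characteristic polynomial of the arrangement of reflecting hyperplanes.

\begin{lem}\label{lem:layers}
If $\chi(g,B)=1$, then $B$ is a layer. For a layer $B$ of codimension $c$, let $G(B)$ be the set of $g\in G$ such that $B$ is a component of $A^g$ and $\chi(g,B)=1$. Then
\[
|G(B)|=\nu(B),\qquad\sum_{g\in G(B)}(-1)^c\det(g)=\nu^*(B).
\]
\end{lem}

\begin{proof}
Let $a\in A$ and let $\tau\in T$ lie above $a$. Let $W_a$ be the group generated by the reflections in the mirrors through $a$. By the choice of $L$, we have $W_a\subset G_\tau$. Since $T/G$ is smooth, $G_\tau$ is generated by reflections of the tangent space at $\tau$ \cite{ST}. By \eqref{eq:atiyah}, this tangent space is the $G_\tau$-module $V\oplus\CC$. Hence $G_\tau=W_a$.

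Suppose that $\chi(g,B)=1$, and take a general point $a\in B$. Then $g\in W_a$, and the mirrors through $a$ contain $B$. The tangent space of their intersection is $V^{W_a}$. It lies in $V^g$, which is the tangent space of $B$. So $B$ is a layer and $g\in W_B$.

It follows that $G(B)$ is the set of $g\in W_B$ having no non-zero fixed vector in the normal space to $B$. Now put $t=0$ in \eqref{eq:ST} and \eqref{eq:OS}, applied to $W_B$ acting on this normal space.
\end{proof}

\section{The weights of the quotient}

\subsection{Traces on theta functions}

Let $B$ be a component of $A^g$, of dimension $b$, and let $N_B=V/V^g$ be its normal space. The tangent bundle of $B$ and the eigenbundles of $g$ in the normal bundle are trivial. Moreover $H^j(A,L^k)=0$ for $j,k\geq1$. The holomorphic Lefschetz formula \cite{AS} therefore gives
\begin{equation}\label{eq:lef}
\tr(g\mid S_k)=\sum_{B\subset A^g}\frac{\chi(g,B)^k\,k^{b}\,\deg B}{b!\,\det(1-g\mid N_B^*)}\qquad(k\geq1).
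\end{equation}
We shall combine it with an elementary limit. For a root of unity $\omega$,
\begin{equation}\label{eq:lim}
\lim_{\e\to0^+}\ \frac{\e^{b+1}}{b!}\sum_{k\geq1}k^b\omega^ke^{-\e k}=
\begin{cases}1&\text{if }\omega=1,\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed $\sum_k k^bx^k$ is a rational function whose only pole is $x=1$, with leading term $b!/(1-x)^{b+1}$.

\subsection{Proof of Theorem \ref{thm:A}}

Take exterior powers in the dual of \eqref{eq:atiyah}. Since $H^1(A,L^k)=0$ for $k\geq1$, the space of $j$-forms of weight $k$ on $T$ is isomorphic to $S_k\otimes\Lambda^j(V^*\oplus\CC)$ as a $G$-module. By Lemma \ref{lem:descent}(a), we obtain two expressions for the bigraded Hilbert series of $\Omega_R^\bullet$:
\[
\prod_{i=0}^n\frac{1+yx^{w_i}}{1-x^{w_i}}=1+\frac1{|G|}\sum_{g\in G}(1+y)\det(1+yg\mid V^*)\sum_{k\geq1}\tr(g\mid S_k)\,x^k.
\]
By \eqref{eq:lef}, the pair $(g,B)$ contributes to the sum on the right the term
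\[
\deg(B)\,\frac{\det(1+yg\mid N_B^*)}{\det(1-g\mid N_B^*)}\cdot\frac{(1+y)^{b+1}}{b!}\sum_{k\geq1}k^b\chi(g,B)^kx^k.
\]

Let us put $x=\zeta^{-1}e^{-\e}$ and $y=-1+\e t$, and let $\e$ tend to $0$. The quotient of determinants tends to $1$. By \eqref{eq:lim}, the term tends to $\deg(B)\,t^{b+1}$ if $\chi(g,B)=\zeta$, and to $0$ otherwise. On the left, the $i$-th factor tends to $1+t/w_i$ if $\zeta^{w_i}=1$, and to $1$ otherwise. This proves \eqref{eq:zeta}.

Now take $\zeta=1$. The coefficient of $t^{n+1}$ gives
\begin{equation}\label{eq:order}
|G|=\deg(A)\,w_0\cdots w_n.
\end{equation}
Multiplying \eqref{eq:zeta} by $|G|$ and using Lemma \ref{lem:layers}, we get \eqref{eq:main}. \qed

\subsection{Comparison with Dynkin labels}

The weights share several properties with the labels of an affine diagram. In the corollary below, (a) is the analogue of Weyl's formula for the order of a Weyl group; it is also the usual degree count for a system of generators. Part (b) is the analogue of a theorem of Springer \cite{Sp}, and (c) of the count of lattice points in an alcove \cite{Ha,Su}.

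\begin{cor}
Let $f=h^0(A,L)$, and let $d_1,\dots,d_n$ be the degrees of the finite group $G$.

{\rm(a)} We have $|G|=n!\,f\,w_0\cdots w_n$.

{\rm(b)} Let $\zeta$ have order $m$. The number of weights divisible by $m$ is the maximum of $\dim B+1$ over the pairs with $\chi(g,B)=\zeta$, and it is $0$ if there is no such pair.

{\rm(c)} Suppose that $G$ acts trivially on $H^0(A,L)$, and let $q\equiv1\pmod{|G|}$ be positive. The equation $\sum k_iw_i=q$ has exactly $f\prod_{i=1}^n(q+d_i-1)/d_i$ solutions in non-negative integers.
\end{cor}

\begin{proof}
Part (a) is \eqref{eq:order}, and (b) follows by comparing degrees in \eqref{eq:zeta}. In (c), we have $\chi(g,B)^q=\chi(g,B)$, so \eqref{eq:lef} gives
\[
\tr(g\mid S_q)=q^{\dim V^g}\tr(g\mid S_1)=f\,q^{\dim V^g}.
\]
We average over $G$ and apply \eqref{eq:ST}.
\end{proof}

\section{Theta functions and the branch locus}

\subsection{The modules of covariants}

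For a representation $U$ of $G$, let $S_U=(S\otimes U)^G$. It is a finitely generated graded $R$-module. Let $\mathfrak m=(x_0,\dots,x_n)$.

\begin{prop}\label{prop:cov}
For $0<j<n$, the representations $\Lambda^jV^*$ are irreducible and pairwise non-isomorphic, and $S_{\Lambda^jV^*}\simeq K_j$ is not free. For every other irreducible representation $U$, the module $S_U$ is free.
\end{prop}

\begin{proof}
The ring $S$ is normal, so its local cohomology $H^i_{\mathfrak m}(S)$ vanishes for $i\leq1$. For $0<j<n$ and $k\neq0$ we have $H^j(A,L^k)=0$. Hence
\[
H^{j+1}_{\mathfrak m}(S)=\bigoplus_{k\in\ZZ}H^j(A,L^k)=H^j(A,\OO_A)\simeq\Lambda^jV\qquad(0<j<n),
\]
where we used an invariant Hermitian form to identify $\overline{V^*}$ with $V$. Thus
\begin{equation}\label{eq:loc}
H^{j+1}_{\mathfrak m}(S_U)\simeq(\Lambda^jV\otimes U)^G\qquad(0<j<n).
\end{equation}
Suppose that the irreducible representation $U$ occurs in none of these $\Lambda^jV^*$. Then $S_U$ has depth $n+1$ over the polynomial ring $R$, so it is free.

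By \eqref{eq:atiyah}, $S\otimes\Lambda^jV^*$ is the module of $j$-forms on $T$ killed by contraction with $E$. Lemma \ref{lem:descent}(a) then gives $S_{\Lambda^jV^*}=K_j$. The complex $\Omega_R^\bullet$, with contraction by $E$ as differential, is the Koszul resolution of $R/\mathfrak m$. So for $0<j<n$, the only non-zero local cohomology of $K_j$ in degree at most $n$ is $H^{j+1}_{\mathfrak m}(K_j)=\CC$. In particular $K_j$ is not free. Comparing with \eqref{eq:loc}, we get $\dim(\Lambda^iV\otimes\Lambda^jV^*)^G=\delta_{ij}$ for $0<i,j<n$. This proves the first assertion, a well-known result of Steinberg.
\end{proof}

Since $S=\bigoplus_UU^*\otimes S_U$, with $U$ running over the irreducible representations, this proves Theorem \ref{thm:B}(a).

\subsection{Freeness of the branch locus}

We say that a derivation has degree $e$ if it raises degrees by $e$.

\begin{prop}\label{prop:der}
We have $\DD\simeq R\oplus S_V$ as graded $R$-modules. If $G$ is real, then $S_V\simeq K_1$. Otherwise $S_V$ is free.
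\end{prop}

\begin{proof}
By Lemma \ref{lem:descent}(b) and \eqref{eq:atiyah}, there is an exact sequence $0\to RE\to\DD\to S_V$. The last map is onto in each degree $k\geq1$, because $H^1(A,L^k)=0$. In the other degrees $S_V$ vanishes, since $V^G=0$. The map $\delta\mapsto\delta\Delta/(\deg(\Delta)\,\Delta)$ splits the sequence.

By Proposition \ref{prop:cov}, it remains to show that $V\not\simeq\Lambda^jV^*$ for $2\leq j\leq n-1$. A reflection acts non-trivially on a line in $V$. In $\Lambda^jV^*$ it acts non-trivially on a subspace of dimension $\binom{n-1}{j-1}\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(b)]
The criterion for freeness follows from Propositions \ref{prop:cov} and \ref{prop:der}. Suppose that $G$ is not real, so that $S_V$ has a basis of degrees $e_1,\dots,e_n$. Lemma \ref{lem:descent}(c) gives
\[
\frac{\prod_{i=1}^n(1+yx^{e_i})}{\prod_{i=0}^n(1-x^{w_i})}=\frac1{|G|}\sum_{g\in G}\det(1+yg\mid V)\sum_{k\geq0}\tr(g\mid S_k)\,x^k.
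\]
We put $x=e^{-\e}$ and $y=-1+\e t$, multiply by $\e$, and let $\e$ tend to $0$. By \eqref{eq:lef} and \eqref{eq:lim},
\[
\frac{\prod_i(t+e_i)}{\prod_iw_i}=\frac1{|G|}\sum_{\chi(g,B)=1}\frac{\det(1-g\mid N_B)}{\det(1-g\mid N_B^*)}\,\deg(B)\,t^{\dim B}.
\]
The quotient of determinants equals $(-1)^{n-\dim B}\det(g)$. Lemma \ref{lem:layers} and \eqref{eq:order} now give \eqref{eq:exp}.
\end{proof}

When $G$ is not real, Saito's criterion \cite{Sa1} shows that $\Delta$ is the determinant of a basis of $\DD$, up to a constant. In particular $\deg\Delta=\sum w_i+\sum e_i$.

\begin{cor}
The Euler number of the complement of the mirrors in $A$ is
\[
(-1)^n\deg(A)\,e_1\cdots e_n\quad\text{if $G$ is not real,}\qquad(-1)^n|G|\sum_{i=0}^n\frac1{w_i}\quad\text{if $G$ is real.}
\]
\end{cor}

\begin{proof}
By \eqref{eq:OS}, the M\"obius function of the poset of layers takes the value $(-1)^c\nu^*(B)$ on a layer of codimension $c$. Layers of positive dimension have Euler number $0$. So the Euler number of the complement is $(-1)^n\sum\nu^*(B)$, the sum being over the layers which are points. If $G$ is not real, this sum is the constant term of \eqref{eq:exp}. If $G$ is real, then $\nu^*=\nu$, and the sum is the coefficient of $t$ in \eqref{eq:main}.
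\end{proof}

\section{Coxeter elements}

\subsection{Regular numbers}

Let $m$ be an integer dividing some weight. Let $X_m\subset\CC^{n+1}$ be the fixed subspace of $\mu_m\subset\CC^*$. Its dimension $a(m)$ is the number of weights divisible by $m$. We call $m$ \emph{regular} if $\Delta$ does not vanish identically on $X_m$.

\begin{prop}\label{prop:reg}
If $G$ is real, every $m$ dividing a weight is regular. If $G$ is not real, then $m$ divides at least $a(m)-1$ of the integers $e_1,\dots,e_n$, with equality if and only if $m$ is regular.
\end{prop}

\begin{proof}
Let $x$ be a general point of $X_m$, and let $\DD(x)$ be the fibre of $\DD$ at $x$. The group $\mu_m$ acts on $\DD(x)$, and evaluation at $x$ gives a map
\[
\mathrm{ev}:\DD(x)^{\mu_m}\to T_xX_m.
\]
If $\Delta(x)\neq0$, it is an isomorphism. Let us show that if $\Delta(x)=0$, it is surjective but not injective.

Choose $\tau\in\pi^{-1}(x)$, and let $K$ be its stabiliser in $G\times\mu_m$. It is an extension of $\mu_m$ by the non-trivial group $G_\tau$. We linearise the action of $K$ near $\tau$, and write the tangent space as $F\oplus N$. Here $F$ is the fixed space of $G_\tau$ and $N\neq0$ is its $G_\tau$-stable complement. Both are stable under $K$. By Lemma \ref{lem:descent}(b), germs of sections of $\DD$ at $x$ are germs of $G_\tau$-invariant vector fields at $\tau$. Their values at $\tau$ fill $F$.

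Let $Y$ be the component of $\pi^{-1}(X_m)$ through $\tau$; as $x$ is general, $Y$ is fixed pointwise by $G_\tau$ and is \'etale over $X_m$ at $\tau$. Hence $T_xX_m\subset d\pi(F)$, which is the image of $\DD(x)$. Taking $\mu_m$-invariants, we see that $\mathrm{ev}$ is onto.

Next consider the Euler vector field of the factor $N$. It is $K$-invariant and vanishes at $\tau$, so its class lies in the kernel of $\mathrm{ev}$. This class is not zero. Indeed, let $\sum f_i\delta_i$ be a vector field with $\delta_i$ invariant under $G_\tau$ and $f_i(\tau)=0$. Its linear part at $\tau$ is $\sum df_i\otimes\delta_i(\tau)$, which takes its values in $F$. The linear part of the Euler field of $N$ has image $N$.

We conclude that $\dim\DD(x)^{\mu_m}\geq a(m)$, with equality exactly when $m$ is regular. If $G$ is not real, this dimension is $1+\#\{i:m\mid e_i\}$. If $G$ is real, then $\DD\simeq R\oplus K_1$ by Proposition \ref{prop:der}. The $\mu_m$-module $\DD(x)$ is then isomorphic to the cotangent space of $\CC^{n+1}$ at $x$, and its invariants have dimension $a(m)$.
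\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

By Proposition \ref{prop:reg}, the hypothesis says that $w_n$ is regular. After a linear change of the coordinates of weight $w_n$, we have $\Delta(0,\dots,0,1)\neq0$. So $\Delta$ is monic in $x_n$, of degree $k=\deg(\Delta)/w_n$. Let $\mathcal U=\{\Delta\neq0\}\subset\CC^{n+1}$, and let $\ell$ be a general line parallel to the $x_n$-axis.

We first recall why $\pi_1(\ell\cap\mathcal U)\to\pi_1(\mathcal U)$ is onto (compare \cite{Be}). The projection $\mathcal U\to\CC^n$ forgetting $x_n$ is a fibre bundle, with fibre $\ell\cap\mathcal U$, outside a hypersurface of $\CC^n$. The fundamental group of this bundle surjects onto $\pi_1(\mathcal U)$. The projection also has a continuous section over the whole of $\CC^n$, obtained by taking $x_n$ real and large. Loops in this section are trivial in $\mathcal U$, and the claim follows.

Thus $\pi_1(\mathcal U)$ is generated by $k$ meridians of $\{\Delta=0\}$, whose product is a large circle in $\ell$. Moving $\ell$ to the axis, we see that this circle is freely homotopic to the loop $\theta\mapsto(0,\dots,0,e^{2\pi i\theta})$.

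The group $\Gamma$ acts on $T\times_AV$. The preimage of $\mathcal U$ there is a connected Galois covering of $\mathcal U$ with group $\Gamma$. So we get a surjection $\pi_1(\mathcal U)\to\Gamma$, which sends meridians to reflections. Therefore $\Gamma$ is generated by $k$ reflections, whose product is conjugate to the monodromy of the loop above.

This loop lifts to a path $\theta\mapsto(e^{2\pi i\theta/w_n}\tau,v)$. Put $\zeta=e^{2\pi i/w_n}$. The monodromy is then $c$ or $c^{-1}$, where $c\in\Gamma$ fixes $v$ and satisfies $c\tau=\zeta^{-1}\tau$. The inverse of a product of reflections is the product of their inverses in the reverse order, so we may assume that the product is $c$. Since $\Gamma$ acts freely above $\mathcal U$, the order of $c$ is $w_n$.

The automorphism $\zeta c$ of $T$ fixes $\tau$. By \eqref{eq:atiyah}, its eigenvalues at $\tau$ are $1$ and those of the linear part of $c$. On the other hand $\pi$ is \'etale at $\tau$, and it carries $\zeta c$ to the action of $\zeta$ on $\CC^{n+1}$. So these eigenvalues are $\zeta^{w_0},\dots,\zeta^{w_{n-1}}$ and $\zeta^{w_n}=1$. \qed

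\begin{rem}
The largest weight is not always regular. Take $A=(\CC/\ZZ[i])^n$ and $G=G(4,2,n)$. The quotient of $A$ by $G(4,1,n)$ is the space $\PP^n$ of binary forms with roots $\wp(z_j)^2$. Adjoining $\prod\wp(z_j)$, we find that $A/G$ is the quadric cone $\PP(1,1,2,\dots,2)$. Its singular locus lies in the image of the mirror $z_1=0$. Theorem \ref{thm:A} has no such restriction.
\end{rem}

\section{Positive characteristic}

In this section we prove Theorem \ref{thm:D}. Differential forms no longer descend well, so we compare two computations of an $\ell$-adic Lefschetz number. In characteristic zero, a related comparison gives the Chern class of a finite quotient \cite{Oh}. We write $e$ for the Euler characteristic with compact support.

Let $R$ be the ring of invariants and $X=\Proj R=A/G$. Choose a common multiple $N$ of $|G|$, $m$ and the weights, such that $R_N$ embeds $X$ in a projective space. Write $N=qN'$, where $q$ is a power of $p$ and $p\nmid N'$. Fix $r$ with $0\leq r\leq n$, and let $F_0,\dots,F_r\in R_N$ be general. We put
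\[
Z=\{F_1=\dots=F_r=0\}\subset A,\qquad Z_0=Z\cap\{F_0=0\},
\]
and we define numbers $c_{r,b}$ by
\[
\frac{(Nh)^r}{(1+Nh)^{r+1}}=\sum_{b\geq0}c_{r,b}\,h^b.
\]
The matrix $(c_{r,b})_{0\leq r,b\leq n}$ is triangular and invertible.

\subsection{A Bertini lemma}

\begin{lem}\label{lem:bertini}
The schemes $Z$ and $Z_0$ are smooth, of codimensions $r$ and $r+1$ in $A$.
\end{lem}

\begin{proof}
Let $\phi$ be the map from $A$ to projective space defined by $R_N$. Let $a\in A$ have stabiliser $H$. Taking $a$ as the origin, $H$ acts by group automorphisms. Consider the Abelian subvariety $A'=\sum_{g\in H}(g-1)A$. The endomorphism $\sum_{g\in H}g$ kills $A'$, and it is multiplication by $|H|$ on $A^H$. So $A'\cap A^H$ is finite, and $\dim A/A'\geq\dim A^H$.

The smooth map $A\to A/A'$ factors through $A/H$, and $A/H\to X$ is \'etale at the image of $a$. Hence $d\phi$ has rank at least $\dim A^H$ at $a$. It follows that the locus where $d\phi$ has rank $j$ has dimension at most $j$.

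At a point of this locus, consider the $s$-tuples of elements of $R_N$ which vanish there and have linearly dependent differentials. They form a set of codimension $s+\max(0,j-s+1)\geq j+1$. So a general $s$-tuple has this property at no point of $A$.
\end{proof}

Let $Y\to Z$ be the cyclic cover $u^{N'}=F_0$, inside the total space of $L^q$. By Lemma \ref{lem:bertini} it is smooth and projective. The group $G\times\mu_{N'}$ acts on $Y$. We identify $Z_0$ with the divisor $\{u=0\}$, and put $Y^\circ=Y\setminus Z_0$. Let $\sigma$ be the automorphism $u\mapsto\zeta^{-q}u$.

\subsection{The Lefschetz number upstairs}

\begin{lem}\label{lem:up}
For $g\in G$, we have
\[
\sum_i(-1)^i\tr\bigl(g\sigma\mid H^i_c(Y^\circ)\bigr)=N'\sum_{B:\ \chi(g,B)=\zeta}c_{r,\dim B}\,\deg B.
\]
\end{lem}

\begin{proof}
The left side is the Lefschetz number of $g\sigma$ on $Y$ minus that of $g$ on $Z_0$. On a smooth projective variety, the Lefschetz number is the intersection number of the graph with the diagonal. By \cite[Proposition 6.1]{Fu}, a component $C$ of the fixed scheme which is regularly embedded contributes $\int_Cc(\Theta)/c(N_C)$, where $\Theta$ is the tangent bundle of the variety and $N_C$ is the normal bundle of $C$.

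The map $a\mapsto g(a)-a$ is a flat map from $A$ onto a translate of an Abelian subvariety, and $A^g$ is its fibre over $0$. So each component $B$ of $A^g$ is regularly embedded, with trivial normal bundle. As the $F_i$ are general, the same is true of the preimages of $B$ in $Y$ and in $Z_0$.

The element $g$ acts on $L^q|_B$ by a function whose $N'$-th power is $1$. Since $p\nmid N'$, this function is the constant $\chi(g,B)^q$. There are now two cases.

If $\chi(g,B)\neq\zeta$, the fixed scheme of $g\sigma$ above $B$ is $B\cap Z_0$. Its contributions on $Y$ and on $Z_0$ are equal, so they cancel.

If $\chi(g,B)=\zeta$, the fixed scheme above $B$ is the whole preimage of $B$. Let $h=c_1(L)$. We have
\[
c(\Theta_Y)=\frac{1+qh}{(1+Nh)^{r+1}},\qquad c(\Theta_{Z_0})=\frac1{(1+Nh)^{r+1}}.
\]
The difference of the two contributions is therefore
\[
\int_B\frac{(Nh)^r}{(1+Nh)^{r+1}}\bigl(N'(1+qh)-Nh\bigr)=N'c_{r,\dim B}\deg B.\qedhere
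\]
\end{proof}

\subsection{The Lefschetz number downstairs}

For a non-empty set $J\subset\{0,\dots,n\}$, let $\delta_J$ be the greatest common divisor of the $w_i$ with $i\in J$. Write $\delta_J=q_J\delta_J'$, where $q_J$ is a power of $p$ and $p\nmid\delta_J'$.

\begin{lem}\label{lem:down}
We have
\[
\sum_i(-1)^i\tr\bigl(\sigma\mid H^i_c(Y^\circ/G)\bigr)=N'\sum_{J:\ m\mid\delta_J}c_{r,|J|-1}\,\frac{q_J}{\prod_{i\in J}w_i}.
\]
\end{lem}

\begin{proof}
We use a theorem of Deligne and Lusztig \cite[Theorem 3.2]{DL}: for an automorphism of finite order prime to $p$, the Lefschetz number with compact support is the Euler characteristic of the fixed locus. In particular, $e$ is multiplicative for free actions of groups of order prime to $p$.

Let $T$ be the complement of the zero section in $L^{-1}$. The map $\tau\mapsto u=\tau^{-q}$ is a universal homeomorphism from $\{F_0=1,\ F_1=\dots=F_r=0\}\subset T$ onto $Y^\circ$. So, up to universal homeomorphism, $Y^\circ/G$ is the subvariety $Q$ of $T/G=\mathbb A^{n+1}\setminus\{0\}$ defined by the same equations, and $\sigma$ acts on it as $\zeta\in\Bbbk^*$. The fixed locus of $\zeta$ is the disjoint union of the sets $Q_J$ with $m\mid\delta_J$. Here $Q_J\subset Q$ is the set of points whose non-zero coordinates are exactly those indexed by $J$.

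Let $O_J\subset X$ be the corresponding torus orbit, and let $O_J^\circ\subset O_J$ be defined by $F_0\neq0$ and $F_1=\dots=F_r=0$. The group $\mu_{N'}/\mu_{\delta_J'}$ acts freely on $Q_J$. The quotient is $O_J^\circ$, up to universal homeomorphism. Thus $e(Q_J)=(N'/\delta_J')\,e(O_J^\circ)$.

To compute $e(O_J^\circ)$ we argue as in \cite{Kh}. Take a toric resolution of $\overline{O_J}$. Each of its orbits maps smoothly onto an orbit of $\overline{O_J}$, and the latter is embedded by $R_N$. So the divisors $\{F_i=0\}$ and the toric boundary have normal crossings. The logarithmic tangent bundle of a smooth toric variety is trivial. Let $h=c_1(\OO(N))/N$. The logarithmic Gauss--Bonnet formula gives
\[
e(O_J^\circ)=\int_{\overline{O_J}}\frac{(Nh)^r}{(1+Nh)^{r+1}}=c_{r,|J|-1}\,\frac{\delta_J}{\prod_{i\in J}w_i}.
\]
Summing over $J$, we obtain the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
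The cohomology of $Y^\circ/G$ is the $G$-invariant part of the cohomology of $Y^\circ$. So the average over $G$ of the numbers in Lemma \ref{lem:up} is the number in Lemma \ref{lem:down}. This holds for each $r$, and the matrix $(c_{r,b})$ is invertible. Hence, for each $b$,
\[
\frac1{|G|}\sum_{\substack{\chi(g,B)=\zeta\\ \dim B=b}}\deg B=\sum_{\substack{m\mid\delta_J\\ |J|=b+1}}\frac{q_J}{\prod_{i\in J}w_i}.
\]
It remains to write $q_J=\sum_{p^j\mid\delta_J}\varphi(p^j)$, to multiply by $t^{b+1}$, and to sum over $b$.
\end{proof}

\section{The Jacobian of the Bolza curve}

\subsection{Weights and exponents}

Let $A$ be the Jacobian of the Bolza curve $\theta$, with the action of the group $G$ of order $48$ studied in \cite{De,KRR}. It comes from an irreducible crystallographic reflection group $\Gamma$, and $G$ is not real. We use the following facts from \cite[sections 2 and 4]{KRR}.

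The curve $\theta\subset A$ is $G$-invariant, and $\theta^2=2$. There are $12$ mirrors, forming one orbit. Each is fixed by a reflection of order $2$ and has intersection number $2$ with $\theta$. Their image $M$ lies in the smooth locus of $A/G$. The singularities of $M$ are $2\mathfrak a_2+\mathfrak a_3+\mathfrak a_5$, where $\mathfrak a_k$ has local equation $y^2=x^{k+1}$.

Since $\theta$ is not a mirror, $\OO_A(\theta)$ lies in $\Pic_0^G(A)$. As $\theta^2=2$, it is the generator $L$. Above a point of type $\mathfrak a_{k-1}$ there are $24/k$ points of $A$. The stabiliser of each is dihedral of order $2k$, so that $\nu=\nu^*=k-1$. The layers are therefore as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
layer & $A$ & mirror & above $\mathfrak a_2$ & above $\mathfrak a_3$ & above $\mathfrak a_5$\\
\hline
number & $1$ & $12$ & $16$ & $6$ & $4$\\
\hline
degree & $2$ & $2$ & $1$ & $1$ & $1$\\
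\hline
$\nu=\nu^*$ & $1$ & $1$ & $2$ & $3$ & $5$\\
\hline
\end{tabular}
\end{center}

\smallskip
Formulas \eqref{eq:main} and \eqref{eq:exp} become
\[
\prod_i(t+w_i)=t^3+12t^2+35t+24,\qquad\prod_i(t+e_i)=t^2+12t+35.
\]
The first one gives back $A/G\simeq\PP(1,3,8)$. The second one shows that the cone over $M$ is a free divisor with $(e_1,e_2)=(5,7)$, so that $\deg\Delta=24$. Theorem \ref{thm:C} applies: $\Gamma$ is generated by three reflections whose product has order $8$ and eigenvalues $e^{2\pi i/8}$ and $e^{6\pi i/8}$.

\subsection{The equation of the mirror}

In \cite{KRR}, an equation of $M$ with large coefficients in $\mathbb Q(\sqrt{-2})$ is found by computer. The curve is in fact defined over $\mathbb Q$.

\begin{prop}
In suitable coordinates $(x:y:z)$ on $\PP(1,3,8)$, the curve $M$ has equation
\[
z(z-6x^2\alpha)^2+3x\beta(2x^3\beta+\alpha\gamma)\,z=\gamma\,(x^3\beta^3+6x^3\alpha^2\beta-\alpha^3\gamma),
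\]
where
\[
\alpha=y^2-8x^3y+6x^6,\qquad\beta=8y^2-18x^3y+16x^6,\qquad\gamma=18y-16x^3.
\]
\end{prop}

\begin{proof}
The curve $M$ has degree $24$ and avoids the two singular points. Hence $\Delta(0,y,z)$ is a combination of $y^8$ and $z^3$ with non-zero coefficients, and $M$ meets $\{x=0\}$ transversally at one point. The arithmetic genus of $M$ is $7$, which is the sum $1+1+2+3$ of the $\delta$-invariants of its singularities. So $M$ is rational. In the chart $x=1$, it is parametrised by polynomials $y(s)$ and $z(s)$ of degrees $3$ and $8$.

The two cusps are the two critical points of $y(s)$. After affine changes of $s$ and $y$, we may assume that $18y-16=\gamma=s^3+6s$. We expand $z$ in the basis $1,s,s^2$ of $\CC[s]$ over $\CC[y]$. Subtracting from $z$ a polynomial in $y$ of degree at most $2$, we get $z=\beta s-\alpha s^2$ for some $\alpha,\beta\in\CC[y]$, which we now determine.

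Let $P=\alpha s+\beta$. It is a polynomial of degree $7$ in $s$. If $s_1,s_2,s_3$ are the points of a fibre of $y$, then $s_1+s_2+s_3=0$, and so
\[
\frac{z(s_1)-z(s_2)}{s_1-s_2}=P(s_3).
\]
At a cusp we have $s_1=s_2=\pm\sqrt{-2}$, and $P$ vanishes at $s_3=\mp2\sqrt{-2}$. At the points $\mathfrak a_5$ and $\mathfrak a_3$, the two branches $s_1\neq s_2$ are not critical points of $y$, so neither is $s_3$. These branches have contact of order $3$ and $2$ respectively. They give roots $u$ and $v$ of $P$ of these multiplicities, with $u^2\neq-2$. Since $s_3$ determines $\{s_1,s_2\}$, all these roots are distinct. Thus, up to a constant,
\[
P=(s^2+8)(s-u)^3(s-v)^2.
\]

Let $\sigma_i$ be the elementary symmetric functions of $u,u,u,v,v$. Reducing modulo $s^3=\gamma-6s$, we find that the coefficient of $s^2$ in $P$ is
\[
(\sigma_2-4)\gamma+12\sigma_1-2\sigma_3-\sigma_5.
\]
It must vanish identically. Therefore $\sigma_2=3u^2+6uv+v^2=4$, and
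\[
0=3\sigma_1\sigma_2^2-2\sigma_2\sigma_3-4\sigma_5=3(u+v)^2(5u+v)^2(u+2v).
\]
Now $(u+v)(5u+v)=\sigma_2+2u^2=2(u^2+2)$ is not zero. Hence $u=-2v$ and $v^2=4$. Changing the signs of $s$ and $\gamma$ if necessary, we have $v=2$ and $u=-4$. Then
\[
(s^2+8)(s+4)^3(s-2)^2=324\bigl((y^2-8y+6)\,s+8y^2-18y+16\bigr).
\]
After rescaling $z$, this gives the stated values of $\alpha$ and $\beta$. The equation of $M$ is the characteristic polynomial of multiplication by $\beta s-\alpha s^2$ on $\CC[y][s]/(s^3+6s-\gamma)$, made homogeneous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. F. Atiyah, I. M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. 87 (1968), 546--604.

\bibitem{BS} J. Bernstein, O. Schwarzman, \emph{Chevalley's theorem for the complex crystallographic Coxeter groups}, J. Nonlinear Math. Phys. 13 (2006), 323--351.

\bibitem{Be} D. Bessis, \emph{Zariski theorems and diagrams for braid groups}, Invent. Math. 145 (2001), 487--507.

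\bibitem{Ch} C. Chevalley, \emph{Invariants of finite groups generated by reflections}, Amer. J. Math. 77 (1955), 778--782.

\bibitem{DL} P. Deligne, G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem{De} M. Deraux, \emph{Non-arithmetic ball quotients from a configuration of elliptic curves in an Abelian surface}, Comment. Math. Helv. 93 (2018), 533--554.

\bibitem{Do} I. Dolgachev, \emph{Weighted projective varieties}, in: Group actions and vector fields, Lecture Notes in Math. 956, Springer, 1982, 34--71.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{Ha} M. Haiman, \emph{Conjectures on the quotient ring by diagonal invariants}, J. Algebraic Combin. 3 (1994), 17--76.

\bibitem{KP} V. Kac, D. Peterson, \emph{Infinite-dimensional Lie algebras, theta functions and modular forms}, Adv. Math. 53 (1984), 125--264.

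\bibitem{KTY} J. Kaneko, S. Tokunaga, M. Yoshida, \emph{Complex crystallographic groups II}, J. Math. Soc. Japan 34 (1982), 595--605.

\bibitem{Kh} A. Khovanskii, \emph{Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. 12 (1978), 38--46.

\bibitem{KRR} V. Koziarz, C. Rito, X. Roulleau, \emph{The Bolza curve and some orbifold ball quotient surfaces}, arXiv:1904.00793.

\bibitem{LM} G. Lehrer, J. Michel, \emph{Invariant theory and eigenspaces for unitary reflection groups}, C. R. Math. Acad. Sci. Paris 336 (2003), 795--800.

\bibitem{Lo} E. Looijenga, \emph{Root systems and elliptic curves}, Invent. Math. 38 (1976), 17--32.

\bibitem{MM} D. Markushevich, A. Moreau, \emph{Action of the automorphism group on the Jacobian of Klein's quartic curve II: invariant theta functions}, \'Epijournal G\'eom. Alg\'ebrique 8 (2024).

\bibitem{Oh} T. Ohmoto, \emph{Equivariant Chern classes of singular algebraic varieties with group actions}, Math. Proc. Cambridge Philos. Soc. 140 (2006), 115--134.

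\bibitem{OS} P. Orlik, L. Solomon, \emph{Unitary reflection groups and cohomology}, Invent. Math. 59 (1980), 77--94.

\bibitem{PW} A. Pianzola, A. Weiss, \emph{Monstrous $E_{10}$'s and a generalization of a theorem of L. Solomon}, C. R. Math. Rep. Acad. Sci. Canada 11 (1989), 189--194.

\bibitem{Ra} E. M. Rains, \emph{Quotients of abelian varieties by reflection groups}, arXiv:2303.04786.

\bibitem{Sa1} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.

\bibitem{Sa2} K. Saito, \emph{Extended affine root systems I (Coxeter transformations)}, Publ. Res. Inst. Math. Sci. 21 (1985), 75--179.

\bibitem{ST} G. C. Shephard, J. A. Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. 6 (1954), 274--304.

\bibitem{So} L. Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math. J. 22 (1963), 57--64.

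\bibitem{Sp} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974), 159--198.

\bibitem{Su} R. Suter, \emph{The number of lattice points in alcoves and the exponents of the finite Weyl groups}, Math. Comp. 67 (1998), 751--758.

\bibitem{Te} H. Terao, \emph{Free arrangements of hyperplanes and unitary reflection groups}, Proc. Japan Acad. Ser. A 56 (1980), 389--392.

\end{thebibliography}

\end{document}
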